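\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=*, noitemsep}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}

\title{Crushing Surfaces of Positive Genus via Annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Crushing a normal surface simplifies a triangulation, but may change the $3$-manifold that it represents.
Burton, de Paiva, He and Hui proved that, under natural hypotheses, crushing a maximal surface of positive genus turns a chosen complementary region into an ideal triangulation of that region together with some $3$-spheres.
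Their proof follows the topology through a sequence of atomic moves, with a long case analysis.
We give a short proof of the same theorem, including the non-orientable case.
We describe the whole crushing operation as cutting along one family of disjoint annuli and attaching $2$-handles, and we use maximality to show that these annuli have trivial boundary curves.
\end{abstract}

\section{Introduction}\label{sec:intro}

Jaco and Rubinstein~\cite{JR} introduced crushing as a way to remove tetrahedra from a $3$-manifold triangulation.
The operation is easy to carry out, and the work lies in identifying the manifold that results.
Earlier treatments include the following:
\begin{itemize}
\item Jaco and Rubinstein~\cite[Section~4]{JR} obtain an ideal triangulation of a region cut out by a normal surface, provided that the product cells and the prisms in that region are suitably arranged.
\item For $2$-spheres, Fowler~\cite{Fowler} gave an account using spines, based on ideas of Casson, and Barchechat~\cite{Barchechat} gave one using annuli.
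\item Burton~\cite{BurtonCrushing} factored crushing into three kinds of atomic move.
He also treated outermost boundary-parallel surfaces in cusped hyperbolic manifolds~\cite[Section~3]{BurtonCensus}.
\end{itemize}

Burton, de Paiva, He and Hui~\cite{BdPHH} extended the atomic approach to essential surfaces of positive genus.
Their setting, which we recall precisely in Section~\ref{sec:prelims}, is a closed normal surface $S$ in a triangulation $\T$, together with a \emph{chosen region} of the complement of $S$.
Write $X$ for the closure of this region, and $\T^\ast$ for the triangulation that it becomes after crushing.
Informally, $S$ is \emph{maximal} if no further normal copy of $S$ lies deeper inside $X$.
Their main result is the following:

\begin{theorem}[{\cite[Theorem~1]{BdPHH}}]\label{thm:main}
Let $S$ be maximal, and let $X$ be irreducible, $\partial$-irreducible, anannular, and free of two-sided properly embedded M\"obius bands.
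Then $\T^\ast$ is valid, one of its components is an ideal triangulation of $X$, and all of its other components triangulate the $3$-sphere.
\end{theorem}

The only proof that we know of occupies Sections~3 and~4 of~\cite{BdPHH}.
It first classifies the effects of atomic moves in the presence of ideal vertices.
It then runs an induction over the moves, checking in each case both that $X$ survives and that no ``bad bigon path'' appears.

The purpose of this paper is to prove Theorem~\ref{thm:main} without these intermediate cell decompositions.
In Section~\ref{sec:annuli}, we find a family $\A$ of disjoint annuli in a punctured copy of $X$, such that $\T^\ast$ can be read off from the result of cutting along $\A$ and attaching $2$-handles.
If the curves of $\partial\A$ bound discs in the boundary, then this operation only splits off $3$-spheres.
In Section~\ref{sec:genus}, we show that they do bound discs.
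The obstruction would be a boundary-parallel annulus, and such an annulus forces a piece of a single edge of $\T$ to be a boundary-parallel arc.
Pushing $S$ past this one arc contradicts maximality.
We use no result proved in~\cite{BdPHH}, and the only substantial result that we import from normal surface theory is the barrier theorem of~\cite{JR}, which the original proof also needs.

Several ingredients have a history.
The cells, product regions and chains of prisms below come from~\cite{JR}.
Our bundle $P$ is a version of Lackenby's parallelity bundle~\cite{Lackenby}, whose components are often traded for $2$-handles.
Maximal surfaces and barriers are combined in~\cite{JR,BurtonCensus,BdPHH}, and a piece of an edge already serves as a barrier in~\cite{BurtonCensus}.
The closest relative of our argument is Matveev's~\cite[Chapter~2 and Section~4.2]{Matveev}, which cuts a spine along a normal surface (see also~\cite[Proposition~10]{FM}) and simplifies it using compressible and boundary-parallel annuli.
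That method bounds complexity, but it modifies the spine along the way, whereas Theorem~\ref{thm:main} concerns the particular triangulation $\T^\ast$.
What we add is the identification of $\T^\ast$ with no triviality condition on the product region (Lemma~\ref{lem:crush}), and the reduction of maximality to a condition on single edges (Lemma~\ref{lem:segment}).

\section{Preliminaries}\label{sec:prelims}

This section fixes the setting of Theorem~\ref{thm:main}.
All manifolds are compact and piecewise-linear, and need not be orientable.
An arc or annulus is \textbf{boundary-parallel} if it is properly embedded and parallel into the boundary.
From the hypothesis that $X$ is \textbf{anannular}, we only use that every two-sided properly embedded annulus in $X$ is compressible or boundary-parallel.

\subsection{Triangulations and normal surfaces}\label{subsec:normal}

Our \textbf{triangulations} are finite collections of tetrahedra with all faces glued in pairs.
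Such a triangulation is \textbf{valid} if no edge is identified with itself in reverse.
A vertex is \textbf{internal} if its link is a $2$-sphere, and \textbf{ideal} otherwise.
A valid triangulation \textbf{triangulates} the $3$-manifold obtained by truncating its ideal vertices, and is called \textbf{ideal} if it has such a vertex.

As in~\cite[Section~4]{BdPHH}, we fix the following data:
\begin{itemize}
\item a valid triangulation $\T$ of a $3$-manifold $\M$ (so $\partial\M$ contains no $2$-spheres);
\item a non-empty closed normal surface $S$ in $\T$, whose components are two-sided and are not $2$-spheres; and
\item a component of $\M-S$, called the \textbf{chosen region}, which is adjacent to each component of $S$ on exactly one side, and whose closure we denote by $X$.
\end{itemize}
The surface $S$ is \textbf{maximal} if every normal surface that is isotopic to $S$, and can be normally isotoped off $S$, can be normally isotoped out of the chosen region.

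Let $N$ be obtained from $X$ by removing a small open ball around each internal vertex of $\T$ in $X$.
Thus $\partial N$ is a normal surface, consisting of $S$ and the links of the vertices in the chosen region.
The tetrahedra of $\T$ divide $N$ into cells of three kinds:
\begin{itemize}
\item A \textbf{parallel cell} lies between two elementary discs of the same type.
\item A \textbf{central cell} is a tetrahedron with its four corners cut off.
\item A \textbf{wedge cell} is the part of a tetrahedron $abcd$ on the $ab$ side of a quadrilateral that separates $ab$ from $cd$, with the corners $a$ and $b$ cut off.
\end{itemize}
Call the arcs in which $N$ meets the edges of $\T$ \textbf{segments}.
A face of a cell that does not lie in $\partial N$ is either a \textbf{hexagon}, or a \textbf{bridge face}, which is a rectangle bounded by two segments and two parallel normal arcs.
A central cell has four hexagons.
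A wedge cell has hexagons in $abc$ and $abd$, and bridge faces in $acd$ and $bcd$.
A parallel cell has no hexagons.

The two normal arcs of a bridge face cut off the same corner of a triangle of $\T$, so at most one of them lies in $\partial N-S$.
Hence \emph{each segment in a bridge face has an end on $S$}.

\subsection{Decomposing along annuli}\label{subsec:decomposing}

Given a $3$-manifold $Y$, let $\widehat{Y}$ be the result of filling every boundary $2$-sphere with a ball.
For example, $\widehat{N}=X$.
Given a finite union $\A$ of disjoint two-sided properly embedded annuli in $Y$, we \textbf{decompose along} $\A$ by cutting along it and then attaching a $2$-handle to each of the two copies of each annulus.
We denote the result by $Y_\A$.

\subsection{Barriers and normalisation}\label{subsec:barriers}

We need the following special case of~\cite[Theorem~3.2(5)]{JR}.
It does not require orientability; see also~\cite[Section~2.4]{BurtonCensus}.

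\begin{theorem}[Jaco and Rubinstein]\label{thm:barrier}
Let $e$ be a segment with both ends on $S$.
Any closed surface in $\M-(S\cup e)$ can be turned into a normal surface by finitely many isotopies, compressions and deletions of $2$-sphere components, all performed inside $\M-(S\cup e)$.
\end{theorem}

We also use the elementary fact that an embedded normal surface is determined, up to normal isotopy, by how many elementary discs of each type it has.

\subsection{Crushing}\label{subsec:crushing}

To \textbf{crush} $S$, one cuts along it and collapses each copy of each of its components to a point.
Central cells give tetrahedra.
Each wedge cell is flattened to a triangle by identifying $abc$ with $abd$, and the remaining cells are flattened to edges.
Finally, one keeps only the tetrahedra and the gluings between their faces~\cite[Section~2.5]{BdPHH}.

So the part $\T^\ast$ that comes from $X$ (the ``benign'' part in~\cite{BdPHH}) is as follows.
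It has one tetrahedron for each central cell of $N$.
Since each wedge cell has exactly two hexagons, the wedge cells link up along hexagons into \textbf{chains}, which end on hexagons of central cells, and \textbf{cycles}, which close up.
The two faces at the ends of a chain are glued in $\T^\ast$ by composing the identifications along the chain.
We allow chains of length zero, where two central cells are glued directly.

\section{Crushing as a decomposition along annuli}\label{sec:annuli}

We first construct the family $\A$ and relate it to $\T^\ast$.
We then work out the effect of decomposing along annuli with trivial boundary curves.

\subsection{The annuli associated to a normal surface}\label{subsec:bundle}

Let $P$ be a small regular neighbourhood in $N$ of the union of all segments, bridge faces and parallel cells.
Let $H$ be the closure of $N-P$, and let $\A=P\cap H$.

The intersection of $P$ with any cell is a disjoint union of products $(\text{disc})\times I$, with both ends in $\partial N$.
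Indeed, a parallel cell is itself such a product, and a central cell contains one around each of its six segments.
A wedge cell contains three: one around the segment in $ab$, and one around each bridge face.
These products fit together along their sides, making $P$ an $I$-bundle over a compact surface, with every segment a fibre.
The surface $\A$ is the part of $P$ lying over the boundary of the base.
Hence each component of $\A$ is a properly embedded annulus or M\"obius band in $N$, and it is two-sided because it has $P$ on one side and $H$ on the other.

\begin{lemma}\label{lem:crush}
If every component of $\A$ is an annulus, then $\T^\ast$ is valid, and $N_\A$ is the disjoint union of:
\begin{enumerate}[(a)]
\item\label{piece:tri} the manifold obtained from $\T^\ast$ by truncating all of its vertices;
\item\label{piece:bundle} some $I$-bundles over closed surfaces; and
\item\label{piece:cycle} some manifolds whose boundary components are $2$-spheres or projective planes.
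\end{enumerate}
\end{lemma}

\begin{proof}
Cutting $N$ along $\A$ gives $P$ and $H$.
The $2$-handles attached to $P$ extend the $I$-bundle over discs that cap off the base.
This gives~\ref{piece:bundle}.

The manifold $H$ is built from the central and wedge cells by trimming away $P$, and gluing along the trimmed hexagons.
A trimmed central cell is a tetrahedron with a neighbourhood of its $1$-skeleton removed; it meets $\A$ in six strips, one along each edge.
A trimmed wedge cell is a product $(\text{hexagon})\times[0,1]$, whose six sides lie alternately in $\A$ and in $\partial N$.
In cyclic order, these sides come from the segment in $ab$, the triangle at $b$, the bridge face in $bcd$, the quadrilateral, the bridge face in $acd$, and the triangle at $a$.
The product structure therefore matches the two hexagons by the same identification of $abc$ with $abd$ that is used in crushing.

It follows that a trimmed chain is also a product $(\text{hexagon})\times[0,1]$.
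Deleting it and gluing its two ends together directly does not change the pair $(H,\A)$ up to homeomorphism.
After doing this for every chain, the trimmed central cells are glued exactly as the tetrahedra of $\T^\ast$ are.
Thus the components of $H$ that contain trimmed central cells form a copy of $\T^\ast$ with a neighbourhood of its $1$-skeleton removed.
The strips around an edge of $\T^\ast$ form a component of $\A$, which would be a M\"obius band if that edge were identified with itself in reverse.
So $\T^\ast$ is valid.
Attaching the $2$-handles restores the neighbourhoods of the edges but not those of the vertices, which gives~\ref{piece:tri}.

Every other component of $H$ is a trimmed cycle, and hence a hexagon bundle over the circle.
It meets $\partial N$ in annuli or M\"obius bands, and the $2$-handles cap off these surfaces with discs.
This gives~\ref{piece:cycle}.
\end{proof}

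\subsection{Annuli with trivial boundary curves}\label{subsec:trivial}

\begin{lemma}\label{lem:trivial}
Let $Y$ be a $3$-manifold such that each component of $\widehat{Y}$ is irreducible, and let $\mathcal{B}$ be a finite union of disjoint two-sided properly embedded annuli in $Y$.
If each curve of $\partial\mathcal{B}$ bounds a disc in $\partial Y$, then $\widehat{Y_{\mathcal{B}}}$ is homeomorphic to the disjoint union of $\widehat{Y}$ and some $3$-spheres.
\end{lemma}

\begin{proof}
Decomposing along one annulus changes $\partial Y$ by cutting along two curves and capping with discs, so the boundary curves of the other annuli still bound discs afterwards.
Since $S^3$ is irreducible, induction reduces the lemma to the case of a single annulus $A$ in a connected manifold $Y$.

Choose a disc $D\subset\partial Y$ that is bounded by one curve of $\partial A$ and is disjoint from the other.
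Thicken $D=D\times\{0\}$ to a thin slab $D\times[0,1]\subset Y$ that meets $A$ in $\partial D\times[0,1]$.
Replacing this part of $A$ with $D\times\{1\}$ gives a properly embedded disc $E$.

Cutting along $E$ differs from cutting along $A$ only in that the slab moves from one side of $A$ to the other.
Removing the slab from the first side does not change the homeomorphism type.
On the second side, the slab is a $2$-handle attached along the copy of $A$, so it supplies one of the two $2$-handles of $Y_A$.
The remaining $2$-handle is attached along a curve that bounds a disc in the boundary, and attaching such a handle amounts to removing an open ball.
Hence $Y_A$ is homeomorphic to the result of cutting $Y$ along $E$ and removing an open ball.

Now $\partial E$ bounds a disc $D'\subset\partial Y$.
The $2$-sphere $E\cup D'$, pushed into the interior, bounds a ball in $\widehat{Y}$.
So $E$ separates $Y$ into two pieces $Y_1$ and $Y_2$, where $D'\subset Y_2$, and we have $\widehat{Y_A}\cong\widehat{Y_1}\sqcup\widehat{Y_2}$.
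Since $Y$ is a boundary connected sum of $Y_1$ and $Y_2$, formed on the $2$-sphere $E\cup D'\subset\partial Y_2$, we also have $\widehat{Y}\cong\widehat{Y_1}\mathbin{\#}\widehat{Y_2}$.
By irreducibility, one summand is $S^3$ and the other is $\widehat{Y}$.
\end{proof}

\section{Crushing surfaces of positive genus}\label{sec:genus}

Throughout this section, $S$ and $X$ satisfy the hypotheses of Theorem~\ref{thm:main}.
Our aim is to check that Lemmas~\ref{lem:crush} and~\ref{lem:trivial} apply to $\A$.
We begin by ruling out some degenerate possibilities for $X$.

\begin{observation}\label{obs:X}
Every component of $\partial X$ has Euler characteristic at most zero, and $X$ is not an $I$-bundle over a closed surface.
\end{observation}

\begin{proof}
Neither $S$ nor $\partial\M$ contains a $2$-sphere.
A projective plane in $\partial X$ would contain a M\"obius band, and pushing the interior of this band into $X$ would make it two-sided and properly embedded.
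This proves the first statement.
If $X$ were an $I$-bundle over a closed surface $F$, we would thus have $\chi(F)\leqslant0$, so $F$ would contain a two-sided non-separating simple closed curve.
The fibres over this curve would form a two-sided M\"obius band, or a two-sided annulus that is incompressible and non-separating.
Both are excluded.
\end{proof}

\subsection{Avoiding boundary-parallel segments}\label{subsec:segments}

The next lemma is the only place where we use maximality.

\begin{lemma}\label{lem:segment}
No segment with an end on $S$ is boundary-parallel in $X$.
\end{lemma}

\begin{proof}
Suppose that $e$ is such a segment.
Then $e$ cobounds a disc $D\subset X$ with an arc in some component $C$ of $S$.
The frontier in $X$ of a regular neighbourhood of $C\cup D$ is a surface $G$ that is parallel to $C$ and disjoint from $e$.
Normalise $G$ using Theorem~\ref{thm:barrier}; the whole process takes place in $X-e$.
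Since $X$ is $\partial$-irreducible, $G$ is incompressible in $X$, so each compression just splits off a $2$-sphere.
Since $X$ is irreducible, the isotopy class in $X$ of the non-sphere component never changes.
We obtain a normal surface $C'$ in the interior of $X$ that is parallel to $C$ and disjoint from $e$.
It cuts $X$ into a collar $K$ of $C$, which contains $e$, and a manifold $X'\cong X$.

The normal surface $(S-C)\cup C'$ is isotopic to $S$, and can be normally isotoped off $S$.
By maximality, $C'$ is therefore normally isotopic to a surface $C''$ outside the chosen region, which we may take to be disjoint from $X$.
The union $C'\cup C''$ has the same elementary discs as two parallel copies of $C'$, so $C'$ and $C''$ cobound a region made of parallel cells.
This region lies on one side of $C'$, and $C''$ misses $X$, so the region contains all of $K$ or all of $X'$.
Cutting it further along $S$ leaves only parallel cells.
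Hence $K$ or $X'$ is an $I$-bundle over a closed surface, in which the pieces of edges of $\T$ are fibres.

For $X'$, this contradicts Observation~\ref{obs:X}.
For $K$, which has two boundary components, every fibre would have to join $C$ to $C'$; but $e$ has both ends on $C$.
\end{proof}

\begin{lemma}\label{lem:annuli}
Every component $A$ of $\A$ is an annulus whose two boundary curves bound discs in $\partial N$.
\end{lemma}

\begin{proof}
Let $R$ be the component of $P$ that contains $A$.
If $R$ contains no bridge face, then it is a neighbourhood $D^2\times I$ of a single segment, and $A=\partial D^2\times I$ is as required.

Otherwise, $R$ contains a segment $e$ with an end on $S$.
Since $R$ is connected, we can slide $e$ through fibres of $R$ to a fibre of $A$.
In particular, some curve $c$ of $\partial A$ lies on $S$.
If $A$ were a M\"obius band, it would then be two-sided and properly embedded in $X$.
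So $A$ is an annulus; let $c'$ be its other boundary curve.
There are two cases:
\begin{itemize}
\item Suppose that $c'$ lies on the link of an internal vertex.
Then $c'$ bounds a disc in this link, and adding this disc to $A$ gives a disc in $X$ bounded by $c$.
By $\partial$-irreducibility, $c$ bounds a disc in $\partial X$.
\item Suppose that $c'$ lies on $\partial X$.
If $A$ were boundary-parallel in $X$, then so would be its fibres, and hence so would be $e$, contrary to Lemma~\ref{lem:segment}.
Since $X$ is anannular, $A$ is therefore compressible.
Compressing it gives discs in $X$ bounded by $c$ and $c'$, so both curves bound discs in $\partial X$.\qedhere
\end{itemize}
\end{proof}

\subsection{Crushing the chosen region}\label{subsec:proof}

\begin{restated}
Let $S$ be maximal, and let $X$ be irreducible, $\partial$-irreducible, anannular, and free of two-sided properly embedded M\"obius bands.
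Then $\T^\ast$ is valid, one of its components is an ideal triangulation of $X$, and all of its other components triangulate the $3$-sphere.
\end{restated}

\begin{proof}
By Lemma~\ref{lem:annuli}, we may apply Lemmas~\ref{lem:crush} and~\ref{lem:trivial} to $\A\subset N$.
The first shows that $\T^\ast$ is valid.
Since $\widehat{N}=X$, the second shows that
\[
\widehat{N_\A}\;\cong\; X\sqcup S^3\sqcup\cdots\sqcup S^3 .
\]
Let $W$ be the component of $N_\A$ with $\widehat{W}\cong X$.
By Observation~\ref{obs:X}, $W$ has a boundary component with Euler characteristic at most zero, so it is not of type~\ref{piece:cycle} in Lemma~\ref{lem:crush}.
If it were of type~\ref{piece:bundle}, then it would have no boundary $2$-spheres, and $X\cong W$ would be an $I$-bundle over a closed surface, contrary to the same observation.
So $W$ is of type~\ref{piece:tri}.

Filling the boundary $2$-spheres of the pieces of type~\ref{piece:tri} restores the internal vertices of $\T^\ast$, and so gives the manifolds that the components of $\T^\ast$ triangulate.
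One of these is $X$, which has non-empty boundary, so the corresponding component is ideal.
All the others are $3$-spheres.
\end{proof}

\begin{remark*}
The proof shows that maximality can be replaced in Theorem~\ref{thm:main} by the conclusion of Lemma~\ref{lem:segment}: it suffices that no segment with an end on $S$ is boundary-parallel in $X$.
\end{remark*}

\begin{thebibliography}{9}

\bibitem{Barchechat}
A.~Barchechat, \emph{Connected sums of closed orientable triangulated $3$-manifolds}, arXiv:math/0404309 (2004).

\bibitem{BurtonCrushing}
B.~A. Burton, \emph{A new approach to crushing $3$-manifold triangulations}, Discrete Comput. Geom. \textbf{52} (2014), 116--139.

\bibitem{BurtonCensus}
B.~A. Burton, \emph{The cusped hyperbolic census is complete}, arXiv:1405.2695 (2014).

\bibitem{BdPHH}
B.~A. Burton, T.~de Paiva, A.~He and C.~O.~Y. Hui, \emph{Crushing surfaces of positive genus}, Algebr. Geom. Topol. \textbf{25} (2025), 4949--5012; arXiv:2403.11523.

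\bibitem{FM}
E.~Fominykh and B.~Martelli, \emph{$k$-normal surfaces}, arXiv:math/0606099 (2006).

\bibitem{Fowler}
J.~Fowler, \emph{Finding $0$-efficient triangulations of $3$-manifolds}, senior thesis, Harvard University, 2003.

\bibitem{JR}
W.~Jaco and J.~H. Rubinstein, \emph{$0$-efficient triangulations of $3$-manifolds}, J. Differential Geom. \textbf{65} (2003), 61--168.

\bibitem{Lackenby}
M.~Lackenby, \emph{The crossing number of composite knots}, J. Topol. \textbf{2} (2009), 747--768.

\bibitem{Matveev}
S.~Matveev, \emph{Algorithmic topology and classification of $3$-manifolds}, 2nd ed., Springer, 2007.

\end{thebibliography}

\end{document}
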